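\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spontaneous loop current and phase boundaries of the interacting synthetic Hall tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A density-matrix renormalization-group study [X. Zhou, G. Chen, and S. Jia, arXiv:2008.00708] reported four insulators of repulsive fermions in the three-leg synthetic Hall tube and described all of them as paramagnets. We prove that at strong coupling the phase between the spin-vector and spin-tensor insulators has long-range order. It is gapped and twofold degenerate, breaks inversion, and carries a spontaneous current around the tube. At large repulsion $U$ its boundaries are asymptotically $\Omega_{31}-\Omega_{12}=\pm3t^2/(2U)$ for every nonzero Raman coupling, where $t$ is the tunneling. For equal and strong Raman couplings it replaces the topological insulator at a repulsion that tends to $4t$. The phases are established for the full three-leg Hamiltonian at sufficiently large but finite couplings, uniformly in the length. We also obtain the limiting order parameter, gap, and spin-vector in closed form, with Ising exponents, and extend the result to unequal couplings and any odd number of legs.
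\end{abstract}

\maketitle

\section{Introduction}

Raman-coupled hyperfine states give an optical lattice a short extra dimension with a controllable magnetic flux~\cite{Celi}. Coupling three states cyclically closes this dimension into a tube, as realized with $^{173}$Yb atoms~\cite{Han}. For a flux $2\pi/3$ per plaquette, the free tube has a topological insulator, protected by inversion, between two nontopological ones~\cite{Barbarino,Luo}.

Zhou, Chen, and Jia~\cite{Zhou} added an on-site repulsion and studied up to 32 sites with the density-matrix renormalization group (DMRG). They named the three insulators above the nontopological spin-vector (NTSV), topological spin-mixed (TSM), and nontopological spin-tensor (NTST) paramagnets. At strong repulsion they found a fourth phase between the NTSV and the NTST, the nontopological spin-mixed insulator (NTSM). They regarded it too as a paramagnet without long-range correlations. To our knowledge, this numerical phase diagram has remained the only one for the interacting tube at unit filling.

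The closest analytical work concerns the two-leg Creutz-Hubbard ladder. J\"unemann \textit{et al.}~\cite{Junemann} found an orbital ferromagnet there, using numerics and Ising mappings at strong repulsion and at zero imbalance. That ferromagnet corresponds to the parity-broken phase of the Gross-Neveu-Wilson model~\cite{Bermudez,Kong}. The two Ising chains used below are the counterparts of theirs. Effective spin models for Raman-coupled Mott insulators were also derived in Ref.~\cite{Ferraretto}. Such truncated models do not by themselves determine the phase of the tube, because the discarded terms are extensive and the tube has no on-site Ising symmetry.

In this paper we establish four phases of the untruncated tube for arbitrarily large lengths. The fourth phase turns out to be ordered, and we locate its boundaries with asymptotically exact constants. We need a stability theorem that allows both a broken reflection symmetry and arbitrarily large on-site energies. Form-bounded perturbations of a single ground state were treated in Refs.~\cite{Yarotsky,DelVecchio}, and bounded perturbations of symmetry-broken ground states in Refs.~\cite{NSY2,Ranallo}. We prove the version needed here by combining the weighted norm of Ref.~\cite{DelVecchio}, an iterative block diagonalization in the manner of Refs.~\cite{BHM,DeRoeck}, and a Combes-Thomas estimate~\cite{Combes}.

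\section{Model and Hamiltonian}

We take $N=L$ fermions on a ring of $L$ sites, with $L$ a multiple of 3 and $\phi=2\pi/3$. The Hamiltonian of Ref.~\cite{Zhou} is $H=H_{\rm hop}+H_\Omega+H_{\rm int}$, where
\begin{align}
H_{\rm hop}&=-t\sum_{j,\sigma}\big(c^\dagger_{j+1,\sigma}c_{j,\sigma}+{\rm H.c.}\big),\\
H_\Omega&=\frac12\sum_j\Big[e^{i\phi j}\big(\Omega_{12}c^\dagger_{j,1}c_{j,2}+\Omega_{12}c^\dagger_{j,2}c_{j,3}+\Omega_{31}c^\dagger_{j,3}c_{j,1}\big)+{\rm H.c.}\Big],\\
H_{\rm int}&=\frac U2\sum_j n_j(n_j-1).
\end{align}
Here $t>0$, $U,\Omega_{12},\Omega_{31}\ge0$, and $n_j$ is the total occupation of site $j$. Each pair of atoms on a site costs $U$. If the interaction in Ref.~\cite{Zhou} is read as a sum over ordered pairs, $U$ should be replaced by $2U$ below.

The operators $d_{j,\sigma}=e^{i\phi j(\sigma-2)}c_{j,\sigma}$ make $H$ translation invariant. We then use the familiar Fourier modes around the tube~\cite{Crystals},
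\[
a_{j,m}=3^{-1/2}\sum_\sigma e^{-i\phi m(\sigma-2)}d_{j,\sigma},
\]
with $m=0,\pm$ taken modulo 3 and $n_{j,m}=a_{j,m}^\dagger a_{j,m}$. Define
\begin{equation}
\delta=\Omega_{31}-\Omega_{12},\qquad \Delta=\Omega_{12}+\Omega_{31}/2 .
\end{equation}
Up to a constant and a multiple of $N$, the Hamiltonian is exactly $H=\sum_j(H^0_j+T_j+G_j)$, with
\begin{align}
H^0_j&=\frac U2(n_j-1)^2+\Delta\, n_{j,0},\\
T_j&=-t\sum_m\big(a^\dagger_{j+1,m+1}a_{j,m}+{\rm H.c.}\big),\\
G_j&=\frac\delta3\Big[a^\dagger_{j,+}a_{j,-}-\frac12a^\dagger_{j,0}(a_{j,+}+a_{j,-})+{\rm H.c.}\Big].
\end{align}
Thus $H_j^0$ has a doublet of ground states, with one atom in $m=+$ or $m=-$. The Hamiltonian commutes with the inversion $\mathcal I:a_{j,m}\mapsto a_{-j,-m}$ of Ref.~\cite{Barbarino}, which fixes the vacuum and exchanges legs 1 and 3.

We use two kinds of pseudo-spins $\tau^{x,y,z}_j$.
\begin{itemize}
\item \emph{Site} pseudo-spins act as Pauli matrices on the doublet of site $j$, with $\tau_j^z=\pm1$ for $m=\pm$. They vanish on the other states of that site.
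\item \emph{Bond} pseudo-spins are given by $\tau_j^z=n_{j,+}-n_{j+1,-}$ and $\tau^x_j+i\tau^y_j=2a^\dagger_{j,+}a_{j+1,-}$.
\end{itemize}
In both cases $P_j=(\tau^z_j)^2$ is a projector, and we call $j$ a \emph{vacancy} when $P_j=0$.

\section{Order parameters}

The current around the cross section of the tube is measured by
\begin{equation}
\chi_j=\frac1{i\sqrt3}\big(d^\dagger_{j,1}d_{j,2}+d^\dagger_{j,2}d_{j,3}+d^\dagger_{j,3}d_{j,1}-{\rm H.c.}\big)=n_{j,+}-n_{j,-},
\end{equation}
which is odd under $\mathcal I$. In the frame that follows the spiral Zeeman field, the spin-vector is given by $S_j^x+iS_j^y=\sqrt2(d^\dagger_{j,1}d_{j,2}+d^\dagger_{j,2}d_{j,3})$ and $S_j^z=d^\dagger_{j,1}d_{j,1}-d^\dagger_{j,3}d_{j,3}$. Projected onto the site doublet, these operators become
\begin{equation}
\chi=\tau^z,\qquad S^x=-\frac{\sqrt2}3(1+\tau^x),\qquad S^y=\sqrt{\frac23}\,\tau^z,\qquad S^z=\frac{\tau^y}{\sqrt3}.
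\label{spin}
\end{equation}

We write $O(r^{-\infty})$ for a quantity that decays faster than every power of $r$. A state is \emph{clustering} if the connected correlations of local number-conserving observables at distance $r$ are $O(r^{-\infty})$, uniformly in $L$. All statements refer to sufficiently large $L$.

The tube is a \emph{paramagnet} if its ground state is unique and clustering, with a gap bounded below independently of $L$. It is \emph{ordered} if the following two properties hold.
\begin{itemize}
\item The two lowest levels are split by $O(L^{-\infty})$, and the gap above them is bounded below independently of $L$.
\item Up to $O(L^{-\infty})$, they are spanned by two orthogonal, translation-invariant, clustering states with $\langle\chi_j\rangle=\pm m_L$ and $\liminf_L m_L>0$. Every state in their span obeys
\begin{equation}
\langle\chi_i\chi_j\rangle=m_L^2+O(|i-j|^{-\infty}).
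\label{LRO}
\end{equation}
\end{itemize}

Paramagnets can be distinguished by their inversion parity~\cite{Turner,Fuji}. For a unique ground state we set
\begin{equation}
\zeta=(-1)^{\lfloor(L-1)/2\rfloor}\langle\mathcal I\rangle=\pm1 .
\end{equation}
By continuity, $\zeta$ is constant along any path on which the ground state stays unique.

\section{Quantum phases}

\subsection{Noninteracting case ($U=0$)}

We first recall the band insulators~\cite{Barbarino} and compute their parities. Let $\Omega_{12}>0$. The Bloch matrix has diagonal entries $-2t\cos[k-\phi(\sigma-2)]$ and off-diagonal entries $\Omega_{\sigma\sigma'}/2$. Only the constant term of its characteristic polynomial depends on $k$, so the bands cannot overlap. A double eigenvalue requires the first and third diagonal entries to agree, so the bands can touch only at $k=0,\pi$.

At these two momenta the odd level is $\pm t-\Omega_{31}/2$, with the upper sign for $k=0$. It lies below both even levels exactly when $\Omega_{31}(\Omega_{31}\mp6t)>\Omega_{12}^2$, that is, when $\Omega_{31}>\Omega_\pm=\pm3t+\sqrt{\Omega_{12}^2+9t^2}$. Every filled pair $(k,-k)$ contributes $-1$ to $\langle\mathcal I\rangle$. Therefore
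\begin{equation}
\zeta=\begin{cases}1,&\Omega_{31}<\Omega_-\quad\text{(NTSV)},\\(-1)^{L-1},&\Omega_-<\Omega_{31}<\Omega_+\quad\text{(TSM)},\\(-1)^L,&\Omega_{31}>\Omega_+\quad\text{(NTST)}.\end{cases}
\label{index}
\end{equation}
We give an interacting paramagnet one of these names if a path of paramagnets joins it to the corresponding band insulator. By Eq.~(\ref{index}), the three phases remain distinct for $U>0$.

\subsection{Interacting case ($U>0$)}

Our main result is the following phase diagram.

\begin{theorem}
There is a constant $C_0$, and for every $0<\eta<1$ a constant $M$, such that the following statements hold.

(a) If $|\delta|(U+|\delta|)\ge C_0t^2$, the tube is in the NTSV for $\delta<0$ and in the NTST for $\delta>0$.

(b) Let $U\ge Mt$ and $\max(\Omega_{12},\Omega_{31})\ge Mt^2/U$, and put
\begin{equation}
x=\frac{2U(\Omega_{31}-\Omega_{12})}{3t^2}.
\end{equation}
The tube is in the NTSV for $x\le-1-\eta$ and in the NTST for $x\ge1+\eta$. For $|x|\le1-\eta$ it is ordered, and $|m_L-(1-x^2)^{1/8}|\le\eta$.

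(c) Let $\Omega_{12}\ge Mt$ and $|\delta|\le t^2/[M(t+U)]$. The tube is in the TSM for $0\le U\le(4-\eta)t$. For every $U\ge(4+\eta)t$ it is ordered, and $|m_L-(1-16t^2/U^2)^{1/8}|\le\eta$.
\end{theorem}

Part (b) covers the whole $\Omega_{12}$-$\Omega_{31}$ quadrant except a corner of size $t^2/U$ and two strips around $x=\pm1$. Each strip contains a phase transition, and its width in $x$ can be made arbitrarily small. Outside the strips, the only phase between the NTSV and the NTST is the ordered one. We therefore identify it with the NTSM of Ref.~\cite{Zhou}. Part (c) follows the same phase from $U=\infty$ down to the topological insulator.

\subsubsection{Stability of the reference states}

The proof rests on two lemmas. We work on the full Fock space with number-conserving operators, so the conclusions restrict to $N=L$.

Group the modes into $L$ cells that are translates of each other. Fix one or two \emph{reference states} $|s\rangle$, each a product of identical one-atom cell states, and let $p^s_j$ project onto that state in cell $j$. If there are two, we require $p_j^+p_j^-=0$ and a unitary or antiunitary involution that reflects $j\mapsto-j$ and exchanges them. Let $\lambda_j\ge0$ be translates of an operator on one cell, with $\lambda_jp_j^s=0$. No upper bound on $\lambda_j$ is assumed. We define
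\begin{equation}
\nu_j=1-\sum_sp_j^sp^s_{j+1},\quad \mathcal N=\sum_j(\nu_j+\lambda_j),\quad \Lambda=1+\sum_j\lambda_j,\quad |X|_\Lambda=\|\Lambda^{-1/2}X\Lambda^{-1/2}\|.
\end{equation}

Let $B_r$ be the set of cells within distance $r$ of cell 0, which is the whole ring if $2r+1\ge L$. A \emph{quasi-local} operator is a sum $X=\sum_{r\ge0}X_r$ with $X_r$ supported in $B_r$. We write $\overline X$ for the sum of its $L$ translates, and set
\begin{equation}
\|X\|_\mu=\sum_re^{\mu r}|X_r|_\Lambda,\qquad \|X\|^\circ_\mu=\sum_re^{\mu r}\|X_r\|.
\end{equation}
With two reference states, $\lambda_0$ and the terms $X_r$ of all Hamiltonians are taken reflection invariant. If $\overline X$ is invariant, this is achieved by averaging each $X_r$ with its mirror image.

\begin{lemma}
Let $K$ have Hermitian terms with $K_r|s\rangle=0$, $\|K\|_\mu\le b$, and $\overline K\ge\gamma\mathcal N$, where $\mu,\gamma>0$. If $V$ has Hermitian terms and $\varepsilon=\|V\|_\mu\le\varepsilon_*$, there is a unitary $W$ such that
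\begin{equation}
W(\overline K+\overline V)W^\dagger={\rm const}+K'+Z,\qquad(1-C\varepsilon)\overline K\le K'\le(1+C\varepsilon)\overline K,\qquad\|Z\|=O(L^{-\infty}).
\end{equation}
It commutes with $N$, with translations and, for two reference states, with the reflection. If $\|O\|^\circ_\mu\le1$, then $WOW^\dagger-O$ is quasi-local with terms obeying $\sum_r(1+r)^p\|O'_r\|\le C_p\varepsilon$ for every $p$. The threshold $\varepsilon_*>0$ and all other constants depend only on $\mu,b,\gamma$.
\end{lemma}

The second lemma concerns the Ising chain $H_{\rm Is}=-\sum_j(J_0\tau_j^z\tau^z_{j+1}+h_0\tau^x_j)$ with $J_0\ge0$. Let $E_{\rm Is}$ be its ground-state energy without vacancies. For site pseudo-spins we assume $\lambda_jP_j=0$. For bond pseudo-spins we assume $\lambda_j=\lambda n_{j,0}$ with $\lambda\ge1$.

\begin{lemma}
Let $H_{\rm ref}=\sum_j\lambda_j+H_{\rm Is}+\overline{X}$ be inversion invariant. Here $X$ is Hermitian, is supported within distance 2 of the origin, commutes with all $P_j$ and $\lambda_j$, and vanishes unless there is a vacancy in its support. Suppose that $J_0,|h_0|,\|X\|\le b$, that $|J_0-|h_0||\ge c>0$, and that
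\begin{equation}
H_{\rm ref}\ge E_{\rm Is}+c\sum_j(\lambda_j+1-P_j).
\label{vac}
\end{equation}
Let $V$ be Hermitian and inversion invariant, with $\varepsilon=\|V\|_{1/4}$ below a threshold depending only on $b,c$. Then $H_{\rm ref}+\overline V$ is a paramagnet if $|h_0|>J_0$. If $|h_0|<J_0$ it is ordered, and
\[
m_L=(1-h_0^2/J_0^2)^{1/8}+O(\varepsilon)+o(1)\quad\text{as }L\to\infty .
\]
Local expectation values in its clustering ground states are those of $H_{\rm ref}$ up to $O(\varepsilon)$, and its excitation energies are those of $H_{\rm ref}$ up to a factor $1+O(\varepsilon)$. Both statements hold with an additive error $O(L^{-\infty})$.
\end{lemma}

The lemmas are proved in Appendices A and B. We now apply them to the three parts of Theorem 1.

\subsubsection{Spin-vector and spin-tensor insulators}

The one-atom levels of $H_\Omega$ on a site are $-\Omega_{31}/2$ and $\Omega_{31}/4\pm R$, with $R=(\Omega_{31}^2/16+\Omega_{12}^2/2)^{1/2}$. Order them as $e_1\le e_2\le e_3$, with occupations $\tilde n_i$. The lowest splitting is
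\begin{equation}
D=e_2-e_1=\frac{|\Omega_{31}^2-\Omega_{12}^2|}{2(3\Omega_{31}/4+R)}\ge\frac{|\delta|}2 .
\end{equation}
With the chemical potential midway between $e_1$ and $e_2$, the on-site energy in units of $D/2$ is, up to a constant,
\begin{equation}
\lambda_j=\frac UD(n_j-1)^2+(1-\tilde n_{j,1})+\sum_{i=2,3}\Big[\frac{2(e_i-e_1)}D-1\Big]\tilde n_{j,i}.
\end{equation}
It has a single null vector, which defines the reference state. Its other eigenvalues are at least 1, and at least $(U+D)/D$ when $n_j\ne1$. Hence $K=\lambda_0$ satisfies the hypotheses of Lemma 1 with $\mu=b=1$ and $\gamma=1/3$.

The hopping $T_j$ has no matrix element between two states with $n_j=n_{j+1}=1$. So $V=2T_0/D$ obeys $\|V\|_1\le Ct/\sqrt{D(U+D)}$. For $C_0$ large, Lemma 1 gives a unique gapped ground state within $O(L^{-\infty})$ of $W^\dagger|s\rangle$. It is clustering, because $|s\rangle$ is a product state and $WOW^\dagger$ can be truncated at radius $r$ with error $O(r^{-\infty})$.

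Increasing $|\delta|$ and then lowering $U$ to zero stays within the region of part (a). This path ends in the NTSV band insulator for $\delta<0$ and in the NTST band insulator for $\delta>0$, which proves (a).

\subsubsection{Strong repulsion}

Part (a) settles $|x|\ge2C_0/3$, so we may take $x$ bounded. Put $J=t^2/(2U)$, so that $\delta/3=xJ$. We use site pseudo-spins and $\lambda_j=H_j^0/J$. The hypotheses give $\lambda_j\ge M(1-P_j)$, and $\lambda_j\ge U^2/t^2$ when $n_j\ne1$.

We make one local Schrieffer-Wolff transformation~\cite{DFFR}. With $P=P_jP_{j+1}$, let
\begin{equation}
T'_j=T_jP+PT_j,\qquad \Sigma_j=(H^0_j+H^0_{j+1})^{-1}T_jP-{\rm H.c.}
\end{equation}
The range of $T_jP$ has energy at least $U$. Hence $\|\Sigma_j\|\le Ct/U$ for every $\Delta$, and $[\overline\Sigma,\overline{H^0}]=-\overline{T'}$. All commutators with $H^0$ are thereby expressed through operators of size $t$, and
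\begin{equation}
e^{\overline\Sigma}He^{-\overline\Sigma}=\overline{H^0}+(\overline T-\overline{T'})+\overline G+\big[\overline\Sigma,\overline T-\tfrac12\overline{T'}\big]+\overline{\mathcal R},\qquad\|\mathcal R\|^\circ_{1/4}\le CJ\frac tU .
\label{SW}
\end{equation}
The remainder is bounded by Eq.~(\ref{comm}) of Appendix A. The same estimate shows that local observables change by $O(t/U)$.

We next project the commutator in Eq.~(\ref{SW}) onto the doublets. Terms from two different bonds change the occupation of an outer site and drop out. A single bond gives $-PT_j(H^0_j+H^0_{j+1})^{-1}T_jP$. For the pair $(+,-)$ both hops are Pauli blocked. Each of the other three pairs allows two hops, and the six intermediate states are all different. The projected operator is therefore diagonal, with entries
\begin{equation}
E_{++}=E_{--}=-\frac{t^2}U-\frac{t^2}{U+\Delta},\qquad E_{+-}=0,\qquad E_{-+}=-\frac{2t^2}{U+\Delta}.
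\end{equation}
With $J'=t^2/[2(U+\Delta)]$, it equals
\begin{equation}
-J-2J'-J\tau^z_j\tau^z_{j+1}+J'(\tau^z_j-\tau^z_{j+1}).
\label{bond}
\end{equation}
The last term cancels around the ring, so the Ising coupling does not depend on the Raman couplings. Since $G_j$ projects to $xJ\tau^x_j$, we choose $J_0=1$, $h_0=-x$, and $X=0$ in Lemma 2. Each vacancy removes terms of bounded norm from $H_{\rm Is}$ and costs at least $M$. Thus Eq.~(\ref{vac}) holds for large $M$.

After division by $J$, the difference between Eq.~(\ref{SW}) and $H_{\rm ref}$ consists of a constant and three kinds of terms.
\begin{enumerate}
\item The term $(T_j-T_j')/J=(1-P)T_j(1-P)/J$ has a vacancy on both sides of each matrix element, and an occupation different from 1 on at least one side. Its weighted norm is at most $C(t/J)(MU^2/t^2)^{-1/2}=O(M^{-1/2})$.
\item What remains of $G/J$ and of the commutator, after subtracting $x\tau^x_j$ and Eq.~(\ref{bond}) divided by $J$, is bounded and has no matrix elements within the doublets. Its weighted norm is $O(M^{-1/2})$.
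\item The term $\mathcal R/J$ is $O(M^{-1})$.
\end{enumerate}
So Lemma 2 applies with $\varepsilon=O(M^{-1/2})$ whenever $||x|-1|\ge\eta$. Increasing $\Omega_{12}$ for $x<-1$, or $\Omega_{31}$ for $x>1$, joins the paramagnets to those of part (a). This proves (b).

\subsubsection{Strong Raman coupling}

Let $M_1$ be large enough for part (b) with tolerance $\eta/2$, and large enough that $(1-16/M_1^2)^{1/8}\ge1-\eta/4$. The hypotheses of (c) give $|x|\le2/(3M)$, so for large $M$ part (b) covers all $U\ge M_1t$.

For $U\le M_1t$ we use bond pseudo-spins and $\lambda_j=(\Delta/t)n_{j,0}$. With $z_{j,\pm}=2n_{j,\pm}-1$, we take
\begin{equation}
tH_{\rm ref}=\sum_j\Big[\Delta n_{j,0}-t\tau_j^x+\frac U4z_{j,+}z_{j,-}\Big].
\end{equation}
The modes $m=\pm$ form the balanced Creutz-Hubbard ladder of Ref.~\cite{Junemann}. Away from vacancies, $z_{j,+}=\tau^z_j$ and $z_{j,-}=-\tau^z_{j-1}$. Hence $J_0=U/(4t)$, $h_0=1$, and $\chi_j=(\tau^z_{j-1}+\tau^z_j)/2$.

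Up to a constant, $H/t-H_{\rm ref}$ contains three kinds of terms. The hops into or out of $m=0$ have weighted norm $O(M^{-1/2})$. The term $(U/2t)n_{j,0}(2n_{j,+}+2n_{j,-}-1)$ has weighted norm $O(M_1/M)$. Finally, $G_j/t$ is $O(1/M)$.

It remains to check Eq.~(\ref{vac}). The set $\mathcal V$ of vacancies is conserved by $H_{\rm ref}$. For fixed $\mathcal V$, the modes $m=\pm$ form an Ising chain with couplings $\pm U/4$, whose spins on $\mathcal V$ are frozen along $z$ and feel no field. Its energy is at least the ground-state energy $E_{\mathcal V}$ of the ferromagnetic chain with the field switched off on $\mathcal V$. To see this, replace all amplitudes in the $\tau^x$ basis by their moduli.

Choose a ground state of the latter chain with definite $\tau^z$ on $\mathcal V$, and tilt those spins toward $+x$ by an angle $\theta$. Use the result as a trial state for the chain with the field restored. Each tilted spin gains $t\sin\theta$ and loses at most $(U/2)(1-\cos\theta)$. Optimizing $\theta$ gives
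\begin{equation}
E_{\mathcal V}-tE_{\rm Is}\ge\Big(\sqrt{t^2+U^2/4}-U/2\Big)|\mathcal V| .
\end{equation}
This is Eq.~(\ref{vac}), with $c$ depending only on $M_1$. For large $M$, Lemma 2 now applies whenever $|U-4t|\ge\eta t$. For $U<4t$, sending $\delta$ and $U$ to zero leads to the band insulator with $\Omega_-<\Omega_{31}<\Omega_+$. This proves (c) and completes the proof of Theorem 1.

\subsubsection{Magnetic orders and energy gaps}

Lemma 2, Eq.~(\ref{spin}), and the solution of the Ising chain~\cite{Pfeuty} also determine the spin-vector in regime (b). For fixed $x\neq\pm1$, let $L\to\infty$ and then $M\to\infty$. The clustering ground states have
\begin{equation}
\langle\vec S\rangle\to\Big(-\frac{\sqrt2}3[1-I(x)],\ \pm\sqrt{\frac23}\,(1-x^2)_+^{1/8},\ 0\Big),\qquad I(x)=\frac1\pi\int_0^\pi\frac{(x+\cos k)\,dk}{\sqrt{1+x^2+2x\cos k}},
\end{equation}
where $(y)_+=\max(y,0)$. In the ordered phase the spin spiral is thus spontaneously shifted in phase relative to the spiral field. At $x=0$ the shift is $\pm60^\circ$ and the arrow length is $l_S=2\sqrt2/3$. An inversion-symmetric combination of the two states has only $l_S=\sqrt2/3$. A short arrow in a finite system is therefore compatible with long-range order, which can be detected through Eq.~(\ref{LRO}).

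In the same limit, states with vacancies move to infinite energy in units of $J$. The gap $\Gamma$ above the ground state, or above the ground doublet, then obeys
\begin{equation}
\frac{U\Gamma}{t^2}\to\begin{cases}|x|-1,&|x|>1,\\2(1-|x|),&|x|<1.\end{cases}
\end{equation}
The factor 2 appears because domain walls on a ring come in pairs. The limiting exponents are $\beta=1/8$ and $z\nu=1$. The limiting critical chains at $x=\pm1$ and at $U=4t$ have central charge $1/2$. Ref.~\cite{Zhou} fitted a central charge of 2 on the direct TSM-NTSV boundary, which Theorem 1 does not cover.

\subsubsection{Unequal couplings and more legs}

The order requires neither $\Omega_{12}=\Omega_{23}$ nor three legs. Consider an odd number $w\ge3$ of cyclically coupled legs, with $\phi=2\pi/w$ and $N=L$ a multiple of $w$. Let the link from $\sigma$ to $\sigma+1$ have the real coupling $\Omega+\delta_\sigma$. We number the legs and the Fourier modes from $-(w-1)/2$ to $(w-1)/2$, write $\pm$ for $m=\pm(w-1)/2$, and keep $\chi_j=n_{j,+}-n_{j,-}$.

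\begin{theorem}
Given $w$, $\eta$, and $x_0$, there is an $M$ such that the following holds for $U\ge Mt$, $\Omega\ge Mt^2/U$, and $|\delta_\sigma|\le x_0t^2/U$. Put
\begin{equation}
x_w=\frac{2U}{wt^2}\Big|\sum_\sigma\delta_\sigma e^{2\pi i\sigma/w}\Big| .
\end{equation}
The tube is a paramagnet if $x_w\ge1+\eta$. If $x_w\le1-\eta$ it is ordered, and $|m_L-(1-x_w^2)^{1/8}|\le\eta$.
\end{theorem}

To prove this, note that the uniform coupling gives the levels $\Omega\cos(\phi m)$, whose minima are the modes $\pm$. The hopping again raises $m$ by one and takes $+$ to $-$. The modes adjacent to the doublet have a common excitation energy $\Delta$, proportional to $\Omega$. The derivation of Eq.~(\ref{bond}) is therefore unchanged.

The deviation $\delta_\sigma$ contributes $(\delta_\sigma/2w)e^{i\phi(m-m')\sigma}(e^{i\phi m}+e^{-i\phi m'})$ to the coefficient of $a^\dagger_{m'}a_m$. On the doublet these terms add up to a constant and a transverse field of magnitude $x_wJ$. We choose the $\tau^x$ axis along this field.

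Inversion is replaced by the antiunitary symmetry $d_{j,\sigma}\mapsto d_{-j,\sigma}$, $i\mapsto-i$~\cite{Barbarino}. It reverses $\tau^z$ and preserves $\tau^x$ and $\tau^y$. Lemma 1 allows such a reflection, and the generator (\ref{F}) in the proof of Lemma 2 is invariant under it. The estimates for part (b) then prove Theorem 2.

\section{Conclusions}

The order can be observed without site resolution. By Eq.~(\ref{spin}), the loop current appears as a uniform $S^y$ in the rotating frame. A phase-shifted Raman pulse can convert it into a population difference, whose sign should vary from shot to shot. A flux through the cross section of the tube~\cite{Luo} couples linearly to the current and selects one sign. At large $U$ the temperature must be well below $t^2/U$.

We have proved that the interacting synthetic Hall tube has three distinct paramagnets and a gapped phase with spontaneous loop current. The ordered phase occupies $|\Omega_{31}-\Omega_{12}|<3t^2/(2U)$ at large repulsion, and $U>4t$ for strong equal Raman couplings. Both thresholds are asymptotically exact.

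The constants $M$ and $C_0$ are finite but have not been evaluated, so individual DMRG points are not certified. For the parameters $\Omega_{12}=12.3t$ and $U=6t$ of Ref.~\cite{Zhou}, extrapolating part (c) suggests $m_L\approx0.93$ at $\Omega_{31}=\Omega_{12}$. We have not determined the critical behavior inside the excluded strips at finite $M$, the phases at intermediate $U$ and $\delta$, or the corner where both Raman couplings are of order $t^2/U$ or smaller.

\appendix

\section{Proof of Lemma 1}

Let $\mathcal G$ be the span of the reference states, and let $Q$ project onto $\mathcal G^\perp$. Constants $C$ depend only on $\mu,b,\gamma$, and all decay rates are taken to be at most 1.

\emph{Two elementary estimates.} For a set $B$ of cells, put $\Lambda_B=1+\sum_{j\in B}\lambda_j$. If $X$ is supported in $B$, then $|X|_\Lambda=\|\Lambda_B^{-1/2}X\Lambda_B^{-1/2}\|$. One inequality follows from $\Lambda_B\le\Lambda$, and the other from testing on vectors that equal a reference state outside $B$.

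If a Hermitian $X$ supported in a ball $B$ annihilates $\mathcal G$, then $X=qXq$ with $q=1-\sum_s\prod_{j\in B}p_j^s$. Moreover, $q\Lambda_B\le\sum_{j\in B}(\nu_j+\lambda_j)$. For a quasi-local operator whose terms are all of this kind, it follows that
\begin{equation}
\pm\overline X\le\sum_r(2r+1)|X_r|_\Lambda\ \mathcal N .
\label{rel}
\end{equation}

For generators we use $|A|_*=\max_{u=0,\pm1/2}\|\Lambda^uA\Lambda^{-u}\|$ and $\|A\|^*_\kappa=\sum_re^{\kappa r}|A_r|_*$. Then $|[A,X]|_\Lambda\le2|A|_*|X|_\Lambda$. At most $2(r+\ell)+1$ translates of $A_\ell$ fail to commute with $X_r$, and the commutators are supported in $B_{r+2\ell}$. Hence
\[
\|[\overline A,X]\|_{\kappa'-u}\le(4/u)\|A\|^*_{2\kappa}\|X\|_{\kappa'}\quad\text{for }0<u\le\kappa'\le\kappa .
\]
Applying this $k$ times with $u=\kappa/(2k)$ gives
\begin{equation}
\frac1{k!}\big\|{\rm ad}_{\overline A}^kX\big\|_{\kappa/2}\le\Big(\frac{8e\|A\|^*_{2\kappa}}\kappa\Big)^k\|X\|_\kappa .
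\label{comm}
\end{equation}
The same bound holds with unweighted norms throughout.

\emph{Creation operators.} Fix $s$. If a nonempty set of cells fits in an arc of fewer than $L/2$ cells, define its hull as the shortest such arc, extended by one cell at each end. Otherwise its hull is the whole ring. Using the commuting projectors $p_j^s$, decompose an $L$-atom vector $\psi\perp\mathcal G$ as $\sum_I\psi_I$, according to the hull $I$ of the cells that are not in state $s$.

Let $c_I$ be the operator supported in $I$ with $c_I=c_I\prod_{j\in I}p^s_j$ and $c_I|s\rangle=\psi_I$. The linear map $\mathcal C_s(\psi)=\sum_Ic_I$ obeys
\begin{equation}
\mathcal C_s(\psi)|s'\rangle=\delta_{ss'}\psi,\qquad\mathcal C_s(\psi)^\dagger|s'\rangle=0 .
\end{equation}
For a proper arc, the second identity holds because $\psi_I$ differs from $s$ somewhere in $I$ and equals $s$ at its ends. For the whole ring it follows from $\psi\perp\mathcal G$. The construction is covariant under translations and the reflection.

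Suppose that $\psi$ equals $s$ outside $B_r$. Then at most $C(r+1)^2$ hulls occur, all inside $B_{2r+1}$. This includes the case $2r+1\ge L/2$, in which $B_{2r+1}$ is the ring. Each $c_I$ has rank one on its support, so
\begin{equation}
|\mathcal C_s(\psi)|_\Lambda\le C(r+1)^2\|\Lambda^{-1/2}\psi\|,\qquad|\mathcal C_s(\psi)|_*\le C(r+1)^2\|\Lambda^{1/2}\psi\| .
\label{create}
\end{equation}
The second bound uses $1+y\le\Lambda_I+y\le(1+y)\Lambda_I$, where $y\ge0$ is the value of $\sum_{j\notin I}\lambda_j$.

\emph{Normal ordering.} Let $Y$ have Hermitian terms, with $\overline Y\mathcal G\subset\mathcal G$. By reflection invariance, $v_r=\langle s|Y_r|s\rangle$ does not depend on $s$. Define
\begin{align*}
Z_r&=(1-Q)(Y_r-v_r)(1-Q),\\
\widetilde Y_{2r+1}&=Y_r-v_r-Z_r-\sum_s\big[\mathcal C_s(QY_r|s\rangle)+{\rm H.c.}\big].
\end{align*}
Here $Z_r=0$ unless $B_r$ is the whole ring, and every $\widetilde Y_{2r+1}$ annihilates $\mathcal G$. The creation operators cancel when summed over $r$ and over translations, because $\mathcal C_s$ is linear and $Q\overline Y|s\rangle=0$. With Eq.~(\ref{create}) we obtain
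\begin{equation}
\overline Y={\rm const}+\overline{\widetilde Y}+\overline Z,\qquad\|\widetilde Y\|_{\kappa/4}\le C\kappa^{-2}\|Y\|_\kappa,\qquad\|\overline Z\|\le2Le^{-\kappa(L-1)/2}\|Y\|_\kappa .
\label{normal}
\end{equation}

\emph{The linear equation.} Suppose that the terms of $K$ annihilate $\mathcal G$ and that
\begin{equation}
\|K\|_\kappa\le b+1,\qquad\overline K\ge\frac\gamma2\mathcal N,\qquad\sum_\ell(2\ell+1)(e^{2\kappa\ell}-1)|K_\ell|_\Lambda\le\frac\gamma4 .
\label{ind}
\end{equation}
Fix $s$ and $r$, and put $\varphi=QV_r|s\rangle$ and $\psi=\overline K^{-1}\varphi\in\mathcal G^\perp$. Let the operator $\rho$ give the largest distance from $B_r$ of a cell that is not in state $s$, with $\rho=0$ if there is no such cell. It commutes with $Q$ and with all $\lambda_j$, and $\rho\varphi=0$.

A translate of $K_\ell$ connects only configurations that agree outside its support and that both have a cell different from $s$ inside it. For a fixed outside configuration, the relevant values of $\rho$ thus lie in an interval of length $2\ell$. Conjugation by $e^{\kappa\rho}$ therefore changes this term by at most $(e^{2\kappa\ell}-1)|K_\ell|_\Lambda$ in the locally weighted norm. The change is still of the form $q(\cdots)q$.

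Summing as in Eq.~(\ref{rel}), we find for $\xi=e^{\kappa\rho}\psi$ that
\begin{equation}
{\rm Re}\langle\xi,\varphi\rangle={\rm Re}\langle\xi,e^{\kappa\rho}\overline Ke^{-\kappa\rho}\xi\rangle\ge\frac\gamma4\langle\xi,\mathcal N\xi\rangle\ge\frac\gamma4\|\Lambda^{1/2}\xi\|^2 .
\end{equation}
The last step uses $\sum_j\nu_j\ge1$ on $\mathcal G^\perp$. Since $\|\Lambda^{-1/2}\varphi\|\le|V_r|_\Lambda$, the component $\psi_{s,r,\ell}$ of $\psi$ with $\rho=\ell$ satisfies
\[
\|\Lambda^{1/2}\psi_{s,r,\ell}\|\le(4/\gamma)e^{-\kappa\ell}|V_r|_\Lambda .
\]
This component equals $s$ outside $B_{r+\ell}$. Equation (\ref{create}) then gives
\begin{equation}
A=\sum_{s,r,\ell}\big[\mathcal C_s(\psi_{s,r,\ell})-{\rm H.c.}\big],\qquad\|A\|^*_{\kappa/4}\le C\kappa^{-3}\|V\|_\kappa,\qquad\overline K\,\overline A|s\rangle=Q\overline V|s\rangle .
\end{equation}
After the sum over $s$, each term of $A$ is reflection invariant.

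\emph{Iteration.} Put $Y=V+[\overline A,K]$. Then $\overline Y|s\rangle=(1-Q)\overline V|s\rangle\in\mathcal G$, so $Y$ can be normal ordered. If $\kappa^{-4}\|V\|_\kappa$ is small, Eqs.~(\ref{comm}) and (\ref{normal}) give
\begin{equation}
e^{\overline A}(\overline K+\overline V)e^{-\overline A}={\rm const}+\overline K+\overline{\widetilde Y}+\overline{V'}+\overline Z,
\end{equation}
where $V'$ collects the higher commutators and
\[
\|\widetilde Y\|_{\kappa/64}\le C\kappa^{-6}\|V\|_\kappa,\quad\|V'\|_{\kappa/16}\le C\kappa^{-8}\|V\|_\kappa^2,\quad\|\overline Z\|\le CL\kappa^{-4}e^{-\kappa(L-1)/32}\|V\|_\kappa .
\]
We repeat this step with $K+\widetilde Y$, $V'$, and $\kappa/256$ in place of $K$, $V$, and $\kappa$. The terms $\overline Z$ are set aside, since later unitaries preserve their norm.

Choose $\kappa_0\le\mu/4$ so small that the last sum in Eq.~(\ref{ind}) is initially at most $\gamma/8$. Let $\kappa_n=256^{-n}\kappa_0$, and let $\varepsilon_n$ be the $\kappa_n$-norm of the $n$th perturbation. The numbers $u_n=C\kappa_{n+1}^{-8}\varepsilon_n$ obey $u_{n+1}\le u_n^2$. For small $\varepsilon$, it follows that
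\begin{equation}
\sum_n\kappa_n^{-p}\varepsilon_n\le C_p\varepsilon\quad\text{for every }p.
\label{sum}
\end{equation}
The $n$th correction to $K$ decays at rate $4\kappa_{n+1}$. By Eq.~(\ref{rel}), it changes each bound in Eq.~(\ref{ind}) at all later steps by at most $C\kappa_n^{-7}\varepsilon_n$. These changes sum to $O(\varepsilon)$, so the induction closes.

At fixed $L$, the product $W$ of the unitaries converges and the perturbation tends to zero. The limit $K'$ obeys $\pm(K'-\overline K)\le C\varepsilon\mathcal N\le(C\varepsilon/\gamma)\overline K$. The terms set aside sum to $O(L^{-\infty})$, by Eq.~(\ref{sum}) and $e^{-y}\le p!\,y^{-p}$. Finally, by the unweighted form of Eq.~(\ref{comm}), step $n$ changes an observable by at most $C\kappa_n^{-4}\varepsilon_n$ in the norm $\|\cdot\|^\circ_{\kappa_{n+1}}$. Equation (\ref{sum}) then gives the bound on $WOW^\dagger-O$, and Lemma 1 follows.

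\section{Proof of Lemma 2}

\emph{The chain without vacancies.} We use the Jordan-Wigner solution~\cite{Pfeuty}, with $\alpha_j=(\prod_{i<j}\tau_i^x)\tau^z_j$ and $\beta_j=(\prod_{i<j}\tau^x_i)\tau^y_j$. In each sector of $\prod_j\tau_j^x$, we have $H_{\rm Is}=i\alpha^T\mathsf h\beta$ with $\mathsf h=J_0\mathsf z-h_0$. Here $\mathsf z$ is the periodic or antiperiodic shift matrix, $\mathsf z_{j+1,j}=1$. Define
\begin{equation}
\vartheta=\mp\sum_{n\ge1}\frac{y^n}{2n}(\mathsf z^n-\mathsf z^{-n}),\qquad\overline F=\frac18\big(\alpha^T\vartheta\alpha-\beta^T\vartheta\beta\big).
\end{equation}
We take the upper sign and $y=h_0/J_0$ if $|h_0|<J_0$, and the lower sign and $y=J_0/h_0$ otherwise. In terms of pseudo-spins,
\begin{equation}
\overline F=\pm\frac i8\sum_{j}\sum_{n\ge1}\frac{y^n}n\big(\tau_j^y\tau^x_{j+1}\cdots\tau^x_{j+n-1}\tau^z_{j+n}+\tau^z_j\tau^x_{j+1}\cdots\tau^x_{j+n-1}\tau^y_{j+n}\big),
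\label{F}
\end{equation}
where long strings wind around the ring. This generator is invariant under translations and inversion, and its terms decay exponentially.

Conjugation by $e^{u\overline F}$ replaces $\mathsf h$ by $\mathsf he^{u\vartheta}$. At $u=1$ this equals $\mathsf z|\mathsf h|$ in the first case and $-{\rm sgn}(h_0)|\mathsf h|$ in the second, where $|\mathsf h|=(\mathsf h^T\mathsf h)^{1/2}\ge c$. Therefore
\begin{equation}
e^{\overline F}H_{\rm Is}e^{-\overline F}=2f^\dagger|\mathsf h|f-{\rm Tr}|\mathsf h|\ge E_{\rm Is}+2cN_f-O(L^{-\infty}),\qquad N_f=\sum_jf_j^\dagger f_j .
\label{diag}
\end{equation}
In the first case $f_j=(\alpha_{j+1}+i\beta_j)/2$, and $N_f$ counts domain walls. In the second case $f_j=(\alpha_j-i\,{\rm sgn}(h_0)\beta_j)/2$, and $N_f$ counts spins opposite to the field. The traces in the two sectors differ by an exponentially small amount, because $|J_0e^{ik}-h_0|$ is analytic in $k$.

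We take as reference states the product states with $N_f=0$, no vacancies, and empty modes $m=0$. In the first case they are $\prod_ja^\dagger_{j,\pm}|0\rangle$, and the cells are the sites. In the second case there is one reference state. Its cells are the sites for site pseudo-spins, and the triples of modes $\{(j,0),(j,+),(j+1,-)\}$ for bond pseudo-spins.

\emph{Vacancies.} On the full space we define $\overline F$ by Eq.~(\ref{F}). A string vanishes when it meets a vacancy, and $\overline F$ commutes with all $P_j$ and $\lambda_j$. Put $H'=e^{\overline F}H_{\rm ref}e^{-\overline F}-E_{\rm Is}$.

Fix the vacancy set $\mathcal V$ and add auxiliary spins on it. Let $\overline F_c$ and $H_c$ be the generator and the Ising Hamiltonian of the completed chain. Then $\|H_{\rm Is}+\overline X-H_c\|\le C|\mathcal V|$, and $\overline F-\overline F_c$ contains only strings that meet $\mathcal V$. Duhamel's formula gives
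\begin{equation}
\big\|e^{\overline F}H_ce^{-\overline F}-e^{\overline F_c}H_ce^{-\overline F_c}\big\|\le\int_0^1du\,\big\|[\overline F-\overline F_c,\ i\alpha^T\mathsf he^{u\vartheta}\beta]\big\|\le C|\mathcal V|,
\end{equation}
because both entries of the commutator are sums of strings with exponentially decaying coefficients. From Eq.~(\ref{diag}) we get
\[
H'\ge2cN_f-C|\mathcal V|-O(L^{-\infty}),
\]
where $N_f$ now counts only defects that involve no vacancy. Equation (\ref{vac}) gives the second bound $H'\ge c(|\mathcal V|+\sum_j\lambda_j)$.

Each $\nu_j$ vanishes unless there is a nearby Ising defect, vacancy, or atom with $m=0$. Hence $\mathcal N\le C(N_f+|\mathcal V|+\sum_j\lambda_j)$. A convex combination of the two bounds, with small weight on the first, yields
\[
H'\ge2\gamma\mathcal N-O(L^{-\infty})
\]
for some $\gamma>0$ depending only on $b,c$.

\emph{Locality.} We use the following standard consequence of the Lieb-Robinson bound~\cite{NSY1}. Let $\overline F$ be an anti-Hermitian generator with exponentially decaying even terms, and let $O$ be even and supported in $B_r$. Then $e^{\overline F}Oe^{-\overline F}=\sum_{\ell\ge0}O_\ell$, where $O_\ell$ is supported in $B_{r+\ell}$ and $\|O_\ell\|\le C(r+1)^2e^{-\mu'\ell}\|O\|$. The constants $C$ and $\mu'>0$ do not depend on $L$.

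This estimate also holds in the weighted norm. To see this, apply it to $\Lambda_{B_r}^{-1/2}O\Lambda_{B_r}^{-1/2}$ and restore the factors $\Lambda_{B_r}^{1/2}$, which commute with $\overline F$. Thus $\|e^{\overline F}Ve^{-\overline F}\|_\mu\le C\varepsilon$ for some $\mu>0$.

Likewise, $H'$ is a constant plus the sum of the translates of a quasi-local operator of bounded weighted norm. By Eq.~(\ref{diag}) it preserves $\mathcal G$. Equation (\ref{normal}) therefore gives $H'=\overline K+O(L^{-\infty})$, where the terms of $K$ annihilate $\mathcal G$. The constant is absorbed in the error because $H'=O(L^{-\infty})$ on $\mathcal G$. Both $\overline K$ and $\mathcal N$ vanish on $\mathcal G$, and $\mathcal N\ge1$ on $\mathcal G^\perp$. So $\overline K\ge\gamma\mathcal N$ for large $L$, and Lemma 1 applies after reducing $\mu$.

\emph{Ground states.} The spectral statements follow from Lemma 1 by the min-max principle. Up to $O(L^{-\infty})$, the lowest levels are spanned by $\Psi_s=e^{-\overline F}W^\dagger|s\rangle$. A local observable conjugated by $We^{\overline F}$ can be truncated at radius $r$ with error $O(r^{-\infty})$, so each $\Psi_s$ is clustering. Its local expectation values differ by $O(\varepsilon)$ from those of the Ising state $e^{-\overline F}|s\rangle$.

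With two reference states, truncation at radius $L/8$ also shows that $\langle\Psi_+|\chi_i\chi_j|\Psi_-\rangle=O(L^{-\infty})$. The reflection exchanges $\Psi_\pm$ and reverses $\chi$, which gives Eq.~(\ref{LRO}). The same argument at $V=0$ identifies the squared magnetization of $e^{-\overline F}|\pm\rangle$, as $L\to\infty$, with the long-distance limit of $\langle\tau_i^z\tau^z_j\rangle$ in the Ising ground state. This limit is $(1-h_0^2/J_0^2)^{1/4}$~\cite{Pfeuty}, which completes the proof.

\end{document}
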